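\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\B}{\mathbb B}
\newcommand{\I}{\mathbf 1}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Law}{\operatorname{Law}}

\begin{document}
\title[Sharp conditions for contractivity of Langevin dynamics]{Sharp conditions for exponential contractivity of L\'evy-driven Langevin dynamics of McKean--Vlasov type}
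\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the Lipschitz forces $b$ for which a L\'evy-driven Langevin equation of McKean--Vlasov type contracts exponentially in the standard $L^1$-Wasserstein distance for all weak interactions. This happens if and only if the deterministic equation $\ddot x+\ga\dot x=b(x)+f(t)$ contracts large distances, uniformly in the forcing $f$. The noise may be any integrable L\'evy process none of whose one-dimensional projections is a compound Poisson process with drift. This condition allows purely atomic L\'evy measures and cannot be weakened. For $L_b$-Lipschitz forces that are $\theta$-dissipative at large distances we find the exact friction threshold in every dimension. For $d\ge2$ it is $L_b^2<\theta^2+\ga^2\theta$, which replaces the condition $L_b^2<\frac34\ga^2\theta$ of Liu, Wang and Zhang. We also prove propagation of chaos, uniformly in time, under a first moment assumption.
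\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\ga>0$, let $b:\R^d\to\R^d$ and $\tilde b:\R^{2d}\to\R^d$ be Lipschitz, and let $(L_t)_{t\ge0}$ be a L\'evy process in $\R^d$ with $\E|L_1|<\infty$. The subject of this paper is the behavior for large times of the equation
\begin{equation}\label{MV}
\begin{cases}
dX_t=Y_t\,dt,\\
dY_t=\Big(b(X_t)+\displaystyle\int_{\R^d}\tilde b(X_t,u)\,\mu_t^X(du)-\ga Y_t\Big)\,dt+dL_t,\qquad \mu_t^X=\Law(X_t),
\end{cases}
\end{equation}
in which $b$ is the external force, $\tilde b$ the interaction and $\ga$ the friction. We also study its particle approximation
\begin{equation}\label{PS}
\begin{cases}
d\bar X^i_t=\bar Y^i_t\,dt,\\
d\bar Y^i_t=\Big(b(\bar X^i_t)+\displaystyle\frac1N\sum_{j=1}^N\tilde b(\bar X^i_t,\bar X^j_t)-\ga\bar Y^i_t\Big)\,dt+dL^i_t,\qquad 1\le i\le N,
\end{cases}
\end{equation}
driven by independent copies $L^1,\dots,L^N$ of $L$.

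Write $\mathscr P_1$ for the probability measures with finite first moment and $\W_1$ for the $L^1$-Wasserstein distance of the Euclidean norm. Let $\mu_t$ and $\bar\mu_t$ be the laws of $(X_t,Y_t)$ for the initial laws $\mu$ and $\bar\mu$. We ask when there are $C_1,\lambda>0$ such that
\begin{equation}\label{W1}
\W_1(\mu_t,\bar\mu_t)\le C_1e^{-\lambda t}\,\W_1(\mu,\bar\mu)\qquad\text{for all }t\ge0\text{ and }\mu,\bar\mu\in\mathscr P_1(\R^{2d}).
\end{equation}
Liu, Wang and Zhang \cite[Theorem 1.1]{LWZ} proved \eqref{W1} for pure jump noise and weak interactions. They assume that $b$ is dissipative at large distances, that the friction is large, and that the L\'evy measure overlaps its small translates at a quantified rate. We determine what is actually needed of the force, the friction and the noise.

\subsection{Main results}
Throughout, $L_b$ and $L_{\tilde b}$ are constants such that
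\[
|b(x)-b(x')|\le L_b|x-x'|,\qquad |\tilde b(x,u)-\tilde b(x',u')|\le L_{\tilde b}(|x-x'|+|u-u'|).
\]
The process $L$ has L\'evy measure $\nu$ and Gaussian part $\Sigma B$, where $B$ is a standard Brownian motion. The pure jump case is $\Sigma=0$. We use one assumption on the noise and one on the pair $(b,\ga)$.

\smallskip
\noindent\textbf{Assumption (N)} {\it For every unit vector $e\in\R^d$, either $\Sigma^{\top}e\ne0$ or $\nu(\{u:\langle e,u\rangle\neq0\})=\infty$.}

\smallskip
\noindent\textbf{Assumption (S)} {\it There are $T_0,D_0>0$ such that, for every continuous $f:[0,T_0]\to\R^d$, any two solutions $z=(x,\dot x)$ and $z'=(x',\dot x')$ of
\begin{equation}\label{ODE}
\ddot x+\ga\dot x=b(x)+f(t)
\end{equation}
satisfy $|z(T_0)-z'(T_0)|\le\frac12|z(0)-z'(0)|+D_0$.}

\smallskip
Assumption \textbf{(N)} says that no projection $\langle e,L\rangle$ is a compound Poisson process with drift. Assumption \textbf{(S)} is deterministic and restricts only large distances.

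\begin{theorem}\label{main}
Under Assumption {\rm\textbf{(N)}} the following are equivalent.
\begin{itemize}
\item[{\rm(i)}] Assumption {\rm\textbf{(S)}} holds.
\item[{\rm(ii)}] There are $\delta,\lambda,C_1>0$ such that \eqref{W1} holds for every $\tilde b$ with $L_{\tilde b}\le\delta$.
\item[{\rm(iii)}] There is $\delta>0$ such that \eqref{W1} holds for every $\tilde b$ with $L_{\tilde b}\le\delta$, with constants that may depend on $\tilde b$.
\end{itemize}
If Assumption {\rm\textbf{(N)}} fails, then for every $\ga>0$ there is a force $b$ satisfying {\rm\textbf{(S)}} for which \eqref{W1} fails with $\tilde b=0$.
\end{theorem}

Next we decide when \textbf{(S)} follows from the dissipativity hypothesis of \cite{LWZ}.

\smallskip
\noindent\textbf{Assumption (D)} {\it There are $\theta,R_0>0$ such that $\langle b(x)-b(x'),x-x'\rangle\le-\theta|x-x'|^2$ whenever $|x-x'|>R_0$.}

\begin{theorem}\label{friction}
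Fix $0<\theta\le L_b$, and consider the $L_b$-Lipschitz forces that satisfy {\rm\textbf{(D)}} with this $\theta$ and some $R_0$. In each of the following classes, all such forces satisfy {\rm\textbf{(S)}} if and only if $\ga>\ga_*$.
\begin{itemize}
\item[{\rm(a)}] General forces in dimension $d\ge2$: $\ga_*=\sqrt{(L_b^2-\theta^2)/\theta}$.
\item[{\rm(b)}] Gradient forces in dimension $d\ge2$: $\ga_*=\sqrt{L_b}-\sqrt\theta$.
\item[{\rm(c)}] Dimension $d=1$: $\ga_*=0$ if $\theta=L_b$, and otherwise $\ga_*$ is the unique root in $(0,2\sqrt{L_b})$ of
\begin{equation}\label{root}
\int_0^\infty\Big(\frac{\ga_*}{r^2+\ga_*r+\theta}+\frac{\ga_*}{r^2-\ga_*r+L_b}\Big)\,dr=\log\frac{L_b}{\theta}.
\end{equation}
\end{itemize}
Thus, under {\rm\textbf{(N)}}, statement {\rm(ii)} of Theorem \ref{main} holds throughout the class exactly when $\ga>\ga_*$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] The friction condition of \cite{LWZ} is $\ga^2>\frac43L_b^2/\theta$, while (a) reads $\ga^2>L_b^2/\theta-\theta$. An individual force may satisfy \textbf{(S)} below the threshold of its class. For instance, let $b(x)=-Ax+b_0(x)$ with $A$ symmetric positive definite and $b_0$ bounded and Lipschitz. Variation of constants gives \textbf{(S)} for every $\ga>0$.
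\item[(ii)] The noise assumption (A0) of \cite{LWZ} forces $(\nu\wedge(\delta_x*\nu))(\R^d)\to\infty$ as $x\to0$. For $x\notin e^\perp$ this mass is at most $2\nu(\R^d\setminus e^\perp)$, so (A0) implies \textbf{(N)}. Hence the statement of \cite[Theorem 1.1]{LWZ} follows from Theorems \ref{main} and \ref{friction}. Assumption \textbf{(N)} also covers cylindrical stable noise of index in $(1,2)$, and atomic measures such as $\nu=\sum_{n\geq1}\delta_{u_n}$ with $u_n=(n!^{-1},n!^{-2},\dots,n!^{-d})$. For the latter, and for the former when $d\ge2$, the overlap vanishes for almost every $x$.
\item[(iii)] Some bound on $L_{\tilde b}$ is needed: for $b(x)=-\theta x$ and $\tilde b(x,u)=\theta u$ the dynamics commutes with translations in $x$. Our constants $\delta,\lambda,C_1$ are obtained by compactness. Unlike those of \cite{LWZ}, they are not explicit, and we do not claim that they are independent of the dimension.
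\end{itemize}
\end{remark}

For the particle system, let $\W_{l^1_N}$ be the Wasserstein distance of the metric $l_N^1(z,z')=N^{-1}\sum_{i=1}^N|z^i-z'^i|$ on $(\R^{2d})^N$. Let $\bar\mu_t^N$ be the law at time $t$ of the solution to \eqref{PS}.

\begin{theorem}\label{chaos}
Under Assumptions {\rm\textbf{(N)}} and {\rm\textbf{(S)}} there are $\delta,\lambda,C_1>0$ with the following property. If $L_{\tilde b}\le\delta$ and $\mu\in\mathscr P_1(\R^{2d})$, then there is a sequence $\ep_N\to0$ such that
\[
\W_{l^1_N}(\mu_t^{\otimes N},\bar\mu_t^N)\le C_1e^{-\lambda t}\,\W_{l^1_N}(\mu^{\otimes N},\bar\mu_0^N)+\ep_N
\]
for all $t\ge0$, $N\ge1$ and $\bar\mu_0^N\in\mathscr P_1(\R^{2Nd})$. Moreover,
\begin{itemize}
\item[{\rm(a)}] $\ep_N=O(N^{-1/2})$ if $\mu$ and $\nu$ have finite second moments;
\item[{\rm(b)}] $\ep_N=O(N^{1/\alpha-1})$ if $\alpha\in(1,2)$ and $\mu(|\cdot|>r)+\nu(|\cdot|>r)=O(r^{-\alpha})$ as $r\to\infty$.
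\end{itemize}
\end{theorem}

\begin{remark}
The corresponding result in \cite{LWZ} is (a), under the stronger hypotheses described above. Both exponents are optimal. Take $d=1$, $b(x)=-x$, $\tilde b(x,u)=\delta u$, zero initial data and symmetric $\alpha$-stable noise, $\alpha\in(1,2]$. The average position of $N$ independent copies of \eqref{MV} solves a linear Langevin equation with stiffness $1$. That of \eqref{PS} solves one with stiffness $1-\delta$. Both are driven by $N^{-1}\sum_iL^i$, which has the law of $N^{1/\alpha-1}L$. The average position is $1$-Lipschitz for $l_N^1$, so the distance is at least $c_tN^{1/\alpha-1}$. Here $c_t>0$ for small $t>0$, because the two Green functions are then positive and strictly ordered on $(0,t]$.
\end{remark}

\subsection{Earlier results and the method of proof}
For Brownian noise, Schuh \cite{Schuh} proved \eqref{W1} and uniform propagation of chaos at large friction by combining reflection and synchronous couplings. The paper \cite{LWZ} carries this scheme over to jump noise with the refined basic coupling of Luo and Wang \cite{LW}. To our knowledge it is the strongest earlier result on \eqref{W1} with jumps. The works \cite{EGZ,GLM} for diffusions and \cite{BW} for jump noise obtain contraction for transport costs weighted by a Lyapunov function, which does not give \eqref{W1}. The recent paper \cite{BGNW} proves exponential ergodicity in weighted spaces for rough drifts and rotationally invariant stable noise, without interaction. For propagation of chaos without second moments, see \cite{Cav} on finite time intervals and \cite{HYY} for long times with stable noise.

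The deterministic thresholds have precedents. For diffusions, Monmarch\'e \cite{Mon} showed that Wasserstein contraction with prefactor one, for a quadratic norm, is equivalent to pointwise contractivity of the drift. The number $\sqrt{L_b}-\sqrt\theta$ appears there for convex potentials. The Lyapunov function that we use for $d=1$ is a generalized first integral of the most destabilizing switching law, in the sense of Holcman and Margaliot \cite{HoM}. What we add is that such stability conditions, imposed only at large distances, are necessary and sufficient for the stochastic problem.

A coupling that changes the sizes of jumps needs $\nu$ to overlap its translates. We move the \emph{times} of the jumps instead. This idea goes back to Carlen and Pardoux \cite{CP}. It was developed by Nourdin and Simon \cite{NS} and by Kulik \cite{K1,K2}, who used it with nondegenerate drifts to obtain densities and ergodicity. For $\Sigma=0$, \textbf{(N)} is Yamazato's condition; see \cite[Section 2.1]{K1}. Our force may be constant on large sets, so no local nondegeneracy is available. We use the kinetic structure in its place. The initial point enters the position only through the function $t\mapsto x+t(y+\ga x)+\int_0^tL_s\,ds$, and moving jump times can shift this function in approximately any direction. Small shifts show that gradients do not grow, up to a lower order term. One long shift, together with \textbf{(S)}, gives a strict gain. We conclude with a weak Harris argument in the manner of Hairer and Mattingly \cite{HM}, whose method Evans \cite{Evans} applied to kinetic diffusions.

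Section \ref{s2} contains the estimates on the noise. Theorems \ref{main}, \ref{friction} and \ref{chaos} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}. The Appendix constructs a potential used for sharpness.

\section{The decoupled SDE and variations of the integrated noise}\label{s2}

\subsection{The decoupled SDE}
By a \emph{drift} we mean a continuous function $\beta_t(x)$ that is $(L_b+1)$-Lipschitz in $x$. The equation
\begin{equation}\label{dec}
dX_t=Y_t\,dt,\qquad dY_t=(\beta_t(X_t)-\ga Y_t)\,dt+dL_t
\end{equation}
can be solved path by path. We write $Z=(X,Y)$ and denote the transition operators by $P^\beta_{s,t}$. Suppose that $Z$ solves \eqref{dec} with an additional force $\Delta_t$, and that $Z'$ solves \eqref{dec} with another driving path $L'$. Gr\"onwall's inequality gives, for $s\le t\le s+T$,
\begin{equation}\label{Gr}
|Z_t-Z'_t|\le C_T\Big(|Z_s-Z'_s|+\int_s^t|\Delta_r|\,dr+\sup_{s\le r\le t}|(L_r-L_s)-(L'_r-L'_s)|\Big),
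\end{equation}
where $C_T$ depends only on $\ga,L_b,T$. Recall that $\E|L_1|<\infty$ implies $\E\sup_{t\le T}|L_t|<\infty$. The usual Picard iteration therefore shows that \eqref{MV} is well posed in $\mathscr P_1$, and $t\mapsto\mu_t^X$ is $\W_1$-continuous. Put $\tilde b(x,\mu_t)=\int\tilde b(x,u)\,\mu_t^X(du)$. If $L_{\tilde b}\le1$, then $\beta_t=b+\tilde b(\cdot,\mu_t)$ is a drift and $\mu_t=\mu_sP^\beta_{s,t}$.

From here through Proposition \ref{weak} we use the coordinates $z=(x,q)$, $q=y+\ga x$, and their Euclidean norm. Estimate \eqref{Gr} remains valid after enlarging $C_T$. Fix $T>0$, and let $\B=L^1([0,T],dt+\delta_T;\R^d)$, with norm
\[
\|h\|=\int_0^T|h(t)|\,dt+|h(T)|.
\]
For $h\in\B$ let $\xi\in\B$ be the solution of
\[
\xi(t)=h(t)+\int_0^t\big((t-s)\beta_s(\xi(s))-\ga\xi(s)\big)\,ds,
\]
and put
\[
\Phi(h)=(\Phi_1(h),\Phi_2(h))=\Big(\xi(T),\int_0^T\beta_s(\xi(s))\,ds\Big).
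\]
By Gr\"onwall's inequality, $\Phi:\B\to\R^{2d}$ is Lipschitz with a constant $M$ that depends only on $\ga,L_b,T$. If $\beta$ is $C^1$ in $x$, then $\Phi$ is G\^ateaux differentiable. Indeed, let $\xi'$ solve the linearized equation with input $g$. By dominated convergence, $\xi+\ep\xi'$ solves the equation with an input $h+\ep g+o(\ep)$.

In the new coordinates \eqref{dec} reads $dX_t=(Q_t-\ga X_t)\,dt$, $dQ_t=\beta_t(X_t)\,dt+dL_t$. Set
\[
I_t=\int_0^tL_s\,ds,\qquad\Theta=(I,L_T)\in\B\times\R^d,\qquad\ell_z(t)=x+tq .
\]
The solution started at $z$ then satisfies
\begin{equation}\label{Psi}
Z_T=\Psi_z(\Theta),\qquad\text{where}\quad\Psi_z(h,a)=\Phi(h+\ell_z)+(0,q+a).
\end{equation}

For $s\in(0,T)$ let $\chi_s=\I_{(s,T]}$ and $\rho_s(t)=(t-s)^+$. For $u\in\R^d$, the curve $s\mapsto u\rho_s$ is $C^1$ in $\B$ with derivative $-u\chi_s$. The functions $u\chi_s$ span a dense subspace of $\B$, and hence so do the $u\rho_s$. A continuous forcing $f$ in place of the noise corresponds to $h_f(t)=\int_0^t(t-s)f(s)\,ds$. The $h_f$ are dense in $\B$, as they include all smooth functions that vanish near $0$.

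\begin{lemma}\label{stable}
Under {\rm\textbf{(S)}} there are $T,R>0$ and $\delta_0\in(0,1]$ such that every drift on $[0,T]$ with
\begin{equation}\label{near}
|(\beta_t-b)(x)-(\beta_t-b)(x')|\le\delta_0|x-x'|+1
\end{equation}
satisfies, for all $(h,a)\in\B\times\R^d$,
\begin{equation}\label{large}
|\Psi_z(h,a)-\Psi_{z'}(h,a)|\le\tfrac12|z-z'|\qquad\text{whenever }|z-z'|\ge R.
\end{equation}
\end{lemma}

\begin{proof}
Iterating \textbf{(S)} $n$ times gives the factor $2^{-n}$ and the additive constant $2D_0$. So for some $T$ the inequality in \textbf{(S)} holds in the present norm with factor $1/8$ and an additive constant $D$.

Let $z(\cdot)$ and $z'(\cdot)$ be the noiseless solutions with force $\beta_t+f(t)$ started at $z$ and $z'$. Then $z(\cdot)$ solves \eqref{ODE} with the forcing $f(t)+(\beta_t-b)(x(t))$. Let $z''(\cdot)$ solve that same equation from $z'$. Two applications of \eqref{Gr} give $|z'(T)-z''(T)|\le C_TT(\delta_0C_T|z-z'|+1)$. If $\delta_0C_T^2T\le1/8$, it follows that
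\[
|z(T)-z'(T)|\le\tfrac14|z-z'|+D+C_TT.
\]
This is \eqref{large} for $h=h_f$, with $R=4(D+C_TT)$. The left side of \eqref{large} is continuous in $h$ and does not depend on $a$.
\end{proof}

\subsection{Support of the integrated noise}
For the rest of this section assume \textbf{(N)}. Let $V_0$ be the range of $\Sigma$ and $S=\operatorname{supp}\nu\setminus\{0\}$. We use \textbf{(N)} in the form
\begin{equation}\label{N}
\nu(\R^d\setminus V)=\infty\quad\text{for every linear subspace $V$ with }V_0\subset V\ne\R^d .
\end{equation}
Let $\mathcal H=\{k\in C^1([0,T];V_0):k(0)=0\}$ and $\bar k(t)=\int_0^tk(s)\,ds$. For $r>0$, let $L^r$ be $L$ with all jumps of norm greater than $r$ removed, and let $\Theta^r$ be the corresponding pair. The processes $L^r$ and $L-L^r$ are independent. For $k\in\mathcal H$ we can write, on $[0,T]$,
\begin{equation}\label{Gauss}
L^r=\mathcal Nk+L^\circ,
\end{equation}
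where $\mathcal N$ is a nondegenerate real Gaussian variable independent of $L^\circ$. If $k=\Sigma k_1\neq0$ with $k_1\in C^1$ and $k_1(0)=0$, take $\mathcal N=\int_0^T\langle\dot k_1,dB\rangle/\int_0^T|\dot k_1|^2dt$. If $k=0$, take any independent Gaussian variable.

\begin{lemma}\label{dom}
Let $k\in\mathcal H$, let $u_1,\dots,u_n\in S$, and let $r,\ep>0$ satisfy $r+\ep<|u_j|$ for all $j$. Let $L^\circ,\zeta_1,\dots,\zeta_n,\tau$ be independent, where $L^\circ$ is as in \eqref{Gauss}, the law of $\zeta_j$ is $\nu$ normalized on the ball $B(u_j,\ep)$, and $\tau=(\tau_0,\dots,\tau_n)\in[0,2]\times(0,T)^n$ has a density bounded by $D$. Then the process
\begin{equation}\label{Lhat}
\hat L=L^\circ+\tau_0k+\sum_{j=1}^n\zeta_j\I_{[\tau_j,T]}
\end{equation}
satisfies $\Law(\hat L)\le C\Law(L)$ on $[0,T]$, and $C$ depends on the law of $\tau$ only through $D$.
\end{lemma}

\begin{proof}
With positive probability, $L$ has exactly $n$ jumps of norm greater than $r$ in $[0,T]$. Conditionally on this event, $L$ has the law of \eqref{Lhat} with independent ingredients: $\tau_0=\mathcal N$, uniform times, and sizes distributed as $\nu$ normalized on $\{|u|>r\}$. The law of $(\tau,\zeta)$ in the statement has a bounded density with respect to this one.
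\end{proof}

\begin{lemma}\label{support}
\begin{itemize}
\item[{\rm(i)}] The functions
\begin{equation}\label{shifts}
\bar k+\sum_{j=1}^nu_j(\rho_{s'_j}-\rho_{s_j}),\qquad k\in\mathcal H,\ k(T)=0,\ n\ge0,\ u_j\in S,\ s_j,s_j'\in(0,T),
\end{equation}
are dense in $\B$.
\item[{\rm(ii)}] If $\Theta'$ is an independent copy of $\Theta$, then the support of $\Theta-\Theta'$ is $\B\times\R^d$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) These functions form an additive group. For $u\in S$ and $c\in\R$ we have $mu(\rho_{s-c/m}-\rho_s)\to cu\chi_s$ as the integer $m\to\infty$. For $u\in V_0$, the function $u\chi_s$ is a limit of functions $\bar k$, with $k$ equal to $u$ times a narrow bump of integral one. By \eqref{N}, $S\cup V_0$ spans $\R^d$. So the closure of the group contains the span of all the $u\chi_s$.

(ii) Let $\Gamma$ be the group generated by the pairs $(\bar k,k(T))$, $k\in\mathcal H$, and $(u\rho_s,u)$, $u\in S$, $s\in(0,T)$. An element of $\Gamma$ has the form
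\[
(\bar k,k(T))+\sum_j(u_j\rho_{s_j},u_j)-\sum_j(u'_j\rho_{s'_j},u'_j).
\]
Take two independent processes \eqref{Lhat} with the same $k$ and $r$ and with small $\ep$. In the first, use the $u_j$ and let $\tau$ be concentrated near $(1,s_1,s_2,\dots)$. In the second, use the $u_j'$ and let $\tau$ be concentrated near $(0,s_1',s_2',\dots)$. The two copies of $L^\circ$ contribute independent, identically distributed elements of the separable space $\B\times\R^d$, and these are arbitrarily close with positive probability. By Lemma \ref{dom}, $\Gamma$ lies in the support of $\Theta-\Theta'$.

By (i), the closure of $\Gamma$ is $\B\times\Gamma'$, where $\Gamma'$ is a closed subgroup of $\R^d$ containing $S\cup V_0$. Near the origin, a closed subgroup of $\R^d$ coincides with the largest linear subspace $V$ that it contains. Thus $V\supset V_0$ and $\nu(\R^d\setminus V)<\infty$. By \eqref{N}, $V=\R^d$.
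\end{proof}

\subsection{Two integration by parts inequalities}
Let $\mathscr F$ be the class of Borel functions $F:\B\times\R^d\to\R$ such that $F(\cdot,a)$ is G\^ateaux differentiable for every $a$ and $\Lip(F):=\sup_a\Lip(F(\cdot,a))<\infty$. This class is invariant under translations. We write $D_gF$ for the derivative in the direction $g\in\B$. Since $F(\cdot,a)$ is Lipschitz, the chain rule holds along differentiable curves in $\B$.

\begin{proposition}\label{ibp}
For every compact set $\mathcal K\subset\B$ and every $\eta>0$ there is $C$ such that
\begin{equation}\label{ibpeq}
|\E D_gF(\Theta)|\le\eta\Lip(F)+C\,\E|F(\Theta)|\qquad\text{for all }F\in\mathscr F,\ g\in\mathcal K.
\end{equation}
\end{proposition}

\begin{proof}
Call $g$ \emph{admissible} if, for all $r,\eta>0$, there is $C$ such that the inequality in \eqref{ibpeq} holds for all $F\in\mathscr F$ with $\Theta^r$ in place of $\Theta$. Since $|D_gF|\le\|g\|\Lip(F)$, the admissible directions form a closed linear subspace. For the same reason, a finite net shows that $C$ can be chosen uniformly on compact sets of admissible directions. Conditioning on $L-L^r$ transfers the inequality from $\Theta^r$ to $\Theta$. It is therefore enough to prove that the subspace
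\[
V=\{u\in\R^d: u\chi_s\text{ is admissible for every }s\in(0,T)\}
\]
is $\R^d$. Below we may assume that $\E|F(\Theta^r)|<\infty$.

\emph{Step 1: $V_0\subset V$.} Let $k\in\mathcal H$ with $k(T)=0$, and let $\phi$ be the density of $\mathcal N$ in \eqref{Gauss}. For $w\in C_c^1(\R;[0,1])$, integration by parts in $\mathcal N$ gives
\[
\E[w(\mathcal N)D_{\bar k}F(\Theta^r)]=-\E\Big[\frac{(w\phi)'}{\phi}(\mathcal N)\,F(\Theta^r)\Big].
\]
The weight on the right is bounded, and $\E w(\mathcal N)$ can be made arbitrarily close to $1$. So $\bar k$ is admissible. As in Lemma \ref{support}(i), such functions approximate $u\chi_s$ for $u\in V_0$.

\emph{Step 2: a new direction.} Suppose that $V\ne\R^d$, and let $\pi$ be the orthogonal projection onto $V^\perp$. By \eqref{N} and compactness of the sphere, there is a unit vector $e\in V^\perp$ such that
\[
A_\ep=\Big\{u:\ \pi u\ne0,\ \Big|\frac{\pi u}{|\pi u|}-e\Big|\le\ep\Big\}
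\]
has infinite $\nu$-measure for every $\ep>0$. We show that $e\in V$, which is a contradiction.

Fix $r>0$, $s\in(0,T)$ and $0<\ep<\min\{1,T-s\}$. Put $J=(s,s+\ep)$ and
\[
A=\{u\in A_\ep:|u|\le r,\ |\pi u|>r'\}.
\]
Then $\nu(A)<\infty$, and $\nu(A)\to\infty$ as $r'\downarrow0$. Choose $r'\in(0,r)$ so that the event $\Omega_1$ that $L$ has a jump in $A$ during $J$ has probability at least $1-\ep$. On $\Omega_1$ select one of these jumps uniformly at random, and let $\tau$ and $\zeta$ be its time and size. Given their number, the points of a Poisson random measure are independent and identically distributed. Hence, given $\Omega_1$, the time $\tau$ is uniform on $J$ and is independent of the pair formed by $\zeta$ and the process with this jump deleted.

Choose $w\in C_c^1(J;[0,1])$ with mean value at least $1-\ep$, and put $\omega=\I_{\Omega_1}w(\tau)/|\pi\zeta|$. Write $e\chi_s=G_1-G_2+G_3$, where
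\[
G_1=\omega\,\zeta\chi_\tau,\qquad G_2=\omega\,(\zeta-\pi\zeta)\chi_\tau,\qquad G_3=e\chi_s-\omega\,(\pi\zeta)\chi_\tau .
\]
The selected jump contributes $(\zeta\rho_\tau,\zeta)$ to $\Theta^r$, so $\partial_\tau F(\Theta^r)=-D_{\zeta\chi_\tau}F(\Theta^r)$. Integration by parts in $\tau$ gives
\[
|\E D_{G_1}F(\Theta^r)|=\Big|\E\Big[\I_{\Omega_1}\frac{w'(\tau)}{|\pi\zeta|}F(\Theta^r)\Big]\Big|\le\frac{\|w'\|_\infty}{r'}\,\E|F(\Theta^r)|.
\]
The direction $G_2$ may be very large, but it lies in the compact set of admissible directions
\[
\{u\chi_t:u\in V,\ |u|\le r/r',\ s\le t\le s+\ep\}.
\]
Moreover, the pair $(G_2,\Theta^r-\Theta^{r'})$ is independent of $\Theta^{r'}$. Condition on this pair and use admissibility at level $r'$. This gives
\[
|\E D_{G_2}F(\Theta^r)|\le\ep\Lip(F)+C\,\E|F(\Theta^r)|.
\]
Finally, the choices of $r'$, $w$, $A_\ep$ and $J$ give $\E\|G_3\|\le3\ep(T+1)+\ep$. Adding the three bounds yields the required inequality with $\eta=(3T+5)\ep$. Thus $e\chi_s$ is admissible.
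\end{proof}

The second inequality turns information about a long shift of $F$ into information about a derivative.

\begin{proposition}\label{long}
For every $g\in\B$ and $\eta>0$ there are a constant $C$ and a bounded $\B$-valued random variable $G$, defined jointly with $\Theta$, such that for all $F\in\mathscr F$,
\begin{align}
|\E D_GF(\Theta)|&\le C\,\E|F(\Theta)|,\label{long1}\\
\E D_GF(\Theta)&\le\sup_{h,a}\big(F(h+g,a)-F(h,a)\big)+\eta\Lip(F).\label{long2}
\end{align}
\end{proposition}

\begin{proof}
Choose a function \eqref{shifts} within $\eta/2$ of $g$. Let $U_0,\dots,U_n$ be independent and uniform on $(0,\ep)$, with $\ep$ small. For $v\in[0,1]$ consider \eqref{Lhat} with
\[
\tau_0=v+U_0,\qquad\tau_j=(1-v)s_j+vs_j'+U_j,
\]
using the same $L^\circ$ and $\zeta_j$ for all $v$. Let $\hat\Theta(v)=(\hat I(v),\hat a)$ be the corresponding pair. The endpoint $\hat a$ does not depend on $v$, because $k(T)=0$. The curve $\hat I(v)$ is $C^1$ in $\B$, with uniformly bounded derivative
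\[
\hat G(v)=\bar k-\sum_j(s'_j-s_j)\zeta_j\chi_{\tau_j}.
\]
If $\ep$ is small enough, then $\|\hat I(1)-\hat I(0)-g\|\le\eta$ almost surely. By Lemma \ref{dom} there is $C_0>1$ such that $\Law(\hat\Theta(v))\le C_0\Law(\Theta)$ for all $v$.

Let $U$ be uniform on $[0,1]$ and independent of the above. With probability $1/C_0$, set $(\Theta,G)=(\hat\Theta(U),C_0\hat G(U))$. Otherwise set $G=0$ and draw $\Theta$ from the normalization of the nonnegative measure $\Law(\Theta)-C_0^{-1}\Law(\hat\Theta(U))$. Then $\Theta$ has the correct law, and
\[
\E D_GF(\Theta)=\E\int_0^1\frac{d}{dv}F(\hat\Theta(v))\,dv=\E\big[F(\hat\Theta(1))-F(\hat\Theta(0))\big].
\]
This gives \eqref{long2}, and also \eqref{long1} with $C=2C_0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}

\subsection{Sufficiency of the assumptions}
Assume \textbf{(N)} and \textbf{(S)}, and take $T,R,\delta_0$ from Lemma \ref{stable}. Let $\mathscr B$ be the class of drifts on $[0,T]$ that are $C^1$ in $x$ and satisfy \eqref{near}. For $\beta\in\mathscr B$ write $P\psi(z)=\E\psi(\Psi_z(\Theta))$. By dominated convergence, $P$ preserves the class $\mathscr D$ of differentiable Lipschitz functions on $\R^{2d}$. For $\psi\in\mathscr D$ and $\sigma\in(0,1]$ set
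\[
\|\psi\|_*=2\|\nabla_x\psi\|_\infty+\|\nabla_q\psi\|_\infty,\qquad[\psi]_\sigma=\sup_{z,z'}\frac{|\psi(z)-\psi(z')|}{1+\sigma|z-z'|}.
\]
Note that $\Lip(\psi)\le\|\psi\|_*\le3\Lip(\psi)$ and $[\psi]_1\le[\psi]_\sigma\le\sigma^{-1}\Lip(\psi)$.

\begin{proposition}\label{grad}
There are $c_1\in(0,1)$ and $C_*>0$ such that, for all $\beta\in\mathscr B$ and $\psi\in\mathscr D$,
\[
\|P\psi\|_*\le(1-c_1)\|\psi\|_*+C_*[\psi]_1 .
\]
\end{proposition}

\begin{proof}
All constants in this proof are independent of $\beta$, $\psi$ and $z$. Derivatives of $\Phi$ are evaluated at $I+\ell_z$.

\emph{Step 1: a contracting direction.} Let $e\in\R^d$ be a unit vector, and put $g_e=\ell_{(0,Re)}$. Apply \eqref{large} to the points $(0,Re)$ and $0$, and take the inner product of the second component with $e$. This gives
\[
\langle e,\Phi_2(h+g_e)-\Phi_2(h)\rangle\le-R/2\qquad\text{for all }h\in\B.
\]
Let $G$ be given by Proposition \ref{long} for $g=g_e$ and $\eta=R/(4M)$. It does not depend on $\beta$ or $z$. Applying \eqref{long2} to the function $\langle e,\Phi_2(h+\ell_z)\rangle$, we obtain $\E\langle e,D_G\Phi_2\rangle\le-R/4$.

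As $G$ is bounded, the same $G$ gives the bound $-R/8$ for all unit vectors near $e$. Finitely many choices of $G$ thus serve the whole sphere. Hence there are constants $M_1$ and $C$ such that, for each unit vector $e$, some $G$ satisfies \eqref{long1} and
\[
|D_G\Phi|\le M_1,\qquad\E\langle e,D_G\Phi_2\rangle\le-R/8 .
\]
In particular $M_1\ge R/8$. Put $\kappa=R/(8M_1^2)$ and $c_1=\kappa R/32$, so that $\kappa M_1\le1$ and $c_1\le1/4$. From $|u|\le(1+|u|^2)/2$ we get
\begin{equation}\label{gain}
\E|e+\kappa D_G\Phi_2|\le1-\frac{\kappa R}8+\frac{\kappa^2M_1^2}2=1-2c_1 .
\end{equation}

\emph{Step 2: the gradient.} Fix $z$ and put $F=\psi\circ\Psi_z-\psi(\Psi_z(0,0))$. Then $F\in\mathscr F$ and
\[
\Lip(F)\le M\|\psi\|_*,\qquad\E|F(\Theta)|\le[\psi]_1\,\E(1+M\|I\|+|L_T|).
\]
By \eqref{Psi}, for $(v,e)\in\R^{2d}$,
\begin{equation}\label{der}
\langle\nabla P\psi(z),(v,e)\rangle=\E D_{\ell_{(v,e)}}F(\Theta)+\E\langle\nabla_q\psi(Z_T),e\rangle .
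\end{equation}
If $|(v,e)|=1$, Proposition \ref{ibp} bounds the first term on the right by $\frac{c_1}3\|\psi\|_*+C[\psi]_1$. Taking $e=0$ gives
\begin{equation}\label{gradx}
\|\nabla_xP\psi\|_\infty\le\tfrac{c_1}3\|\psi\|_*+C[\psi]_1 .
\end{equation}
Now let $v=0$ and $|e|=1$, and take $G$ from Step 1. By the chain rule, the second term in \eqref{der} equals
\[
\E\langle\nabla_q\psi(Z_T),e+\kappa D_G\Phi_2\rangle+\kappa\,\E\langle\nabla_x\psi(Z_T),D_G\Phi_1\rangle-\kappa\,\E D_GF(\Theta).
\]
By \eqref{gain} and \eqref{long1}, this is at most $(1-2c_1)\|\nabla_q\psi\|_\infty+\|\nabla_x\psi\|_\infty+C[\psi]_1$. Since $2(1-2c_1)\ge1$, we conclude that
\[
\|\nabla_qP\psi\|_\infty\le\big(1-2c_1+\tfrac{c_1}3\big)\|\psi\|_*+C[\psi]_1 .
\]
Add twice \eqref{gradx}.
\end{proof}

\begin{proposition}\label{weak}
There is $c_2\in(0,1)$ with the following property. For every $\ep>0$ there are $p,\sigma\in(0,1]$ such that, for all $\beta\in\mathscr B$ and $\psi\in\mathscr D$,
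\[
[P\psi]_\sigma\le(1-c_2p)[\psi]_\sigma+p\ep\|\psi\|_* .
\]
\end{proposition}

\begin{proof}
First let $|z-z'|\le R$, and drive the two solutions by independent noises. By \eqref{Psi},
\[
|Z_T-Z_T'|\le\Upsilon:=M\|I-I'+\ell_{z-z'}\|+|L_T-L'_T+q-q'|.
\]
Choose $R'\ge\max\{R,1\}$ with $\E\Upsilon\le R'$ for all such $z,z'$. Put $c_2=R/(8R')$, which does not depend on $\ep$. By Lemma \ref{support}(ii), the probability $\PP(\Upsilon<\ep)$ is positive. It is lower semicontinuous in $z-z'$, so it has a lower bound $p>0$ on $\{|z-z'|\le R\}$. Set $\sigma=p/(2R')$ and $\omega=p\I_{\{\Upsilon<\ep\}}/\PP(\Upsilon<\ep)$. Then $0\le\omega\le1$ and $\E\omega=p$, and
\begin{align*}
|P\psi(z)-P\psi(z')|&\le\E\big[\omega\ep\|\psi\|_*+(1-\omega)(1+\sigma\Upsilon)[\psi]_\sigma\big]\\
&\le p\ep\|\psi\|_*+(1-p/2)[\psi]_\sigma .
\end{align*}
This is enough, since $c_2\le1/2$.

For $|z-z'|>R$ use the same noise for both solutions. By \eqref{large} and $\sigma R\le1$,
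\[
\frac{|P\psi(z)-P\psi(z')|}{1+\sigma|z-z'|}\le\frac{1+\sigma R/2}{1+\sigma R}[\psi]_\sigma\le\Big(1-\frac{\sigma R}4\Big)[\psi]_\sigma=(1-c_2p)[\psi]_\sigma .\qedhere
\]
\end{proof}

We now return to the Euclidean norm in the coordinates $(x,y)$.

\begin{proposition}\label{linear}
There is $T_1>0$ such that, for every drift $\beta$ on $[0,\infty)$ with $\sup_t\Lip(\beta_t-b)\le\delta_0$, every $s\ge0$ and every Lipschitz function $\psi$,
\[
\Lip(P^\beta_{s,s+T_1}\psi)\le\tfrac14\Lip(\psi).
\]
\end{proposition}

\begin{proof}
Apply Proposition \ref{weak} with $\ep=c_1c_2/(4C_*)$, and put
\[
\|\psi\|_{**}=\|\psi\|_*+\frac{2C_*}{c_2p}[\psi]_\sigma .
\]
This seminorm is equivalent to $\Lip(\psi)$. For drifts in $\mathscr B$, Propositions \ref{grad} and \ref{weak} give
\[
\|P\psi\|_{**}\le\Big(1-\frac{c_1}2\Big)\|\psi\|_*+\Big(1-\frac{c_2p}2\Big)\frac{2C_*}{c_2p}[\psi]_\sigma\le\Big(1-\frac{\min\{c_1,c_2p\}}2\Big)\|\psi\|_{**}.
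\]
Iterate this over successive intervals of length $T$. We obtain the claim for $\psi\in\mathscr D$ and for all drifts that are $C^1$ in $x$ and satisfy \eqref{near}, with $T_1$ a fixed multiple of $T$.

In general, mollify $\psi$, and mollify $\beta$ in $x$. The mollified drifts are $(L_b+1)$-Lipschitz and converge uniformly to $\beta$, so they eventually satisfy \eqref{near}. Pass to the limit with \eqref{Gr}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$, {\rm(i)}$\Rightarrow${\rm(ii)}]
Let $L_{\tilde b}\le\delta_0$, and put $W(t)=\W_1(\mu_t,\bar\mu_t)$. The drifts $\beta_t=b+\tilde b(\cdot,\mu_t)$ and $\bar\beta_t=b+\tilde b(\cdot,\bar\mu_t)$ satisfy $|\beta_t-\bar\beta_t|\le L_{\tilde b}W(t)$. Couple the solutions optimally at time $s$ and use the same noise afterwards. By \eqref{Gr} and Gr\"onwall's inequality, $W(t)\le C'W(s)$ for $s\le t\le s+T_1$, where $C'$ does not depend on $\tilde b$. By Kantorovich duality, Proposition \ref{linear} and \eqref{Gr},
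\begin{align*}
W(s+T_1)&\le\W_1(\mu_sP^\beta_{s,s+T_1},\bar\mu_sP^\beta_{s,s+T_1})+\W_1(\bar\mu_sP^\beta_{s,s+T_1},\bar\mu_sP^{\bar\beta}_{s,s+T_1})\\
&\le\big(\tfrac14+C_{T_1}T_1C'L_{\tilde b}\big)W(s).
\end{align*}
Choose $\delta\le\delta_0$ with $C_{T_1}T_1C'\delta\le1/4$. Then \eqref{W1} holds with $\lambda=T_1^{-1}\log2$ and $C_1=2C'$.
\end{proof}

\subsection{Necessity of Assumption (S)}
The implication (ii)$\Rightarrow$(iii) is trivial. For (iii)$\Rightarrow$(i) we show that distant particles, acting through an arbitrarily weak interaction, can imitate any forcing.

\begin{proof}[Proof of Theorem $\ref{main}$, {\rm(iii)}$\Rightarrow${\rm(i)}]
We use only interactions of the form $\tilde b(x,u)=g(u)$.

\emph{Step 1: locally uniform constants.} Let $\mathscr G$ be the set of $\delta$-Lipschitz maps $g:\R^d\to\R^d$ with $g(0)=0$. It is a compact metrizable space under locally uniform convergence. For integers $T\geq1$, let $\mathscr G_T$ be the set of $g$ for which $\W_1(\mu_T,\bar\mu_T)\le\frac12\W_1(\mu,\bar\mu)$ for all $\mu,\bar\mu$. By (iii) these sets cover $\mathscr G$. They are closed. Indeed, if $g_k\to g$, then \eqref{Gr} and Gr\"onwall's inequality bound the distance between the corresponding laws at time $T$ by $C\int_0^T\!\int|g_k-g|\,d\mu_t^X\,dt$. Here $\mu_t$ is the solution for $g$, and the bound tends to $0$ by dominated convergence.

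By Baire's theorem some $\mathscr G_T$ has an interior point $g_0$. We fix this $T$ and the corresponding space $\B$. We may take $g_0$ compactly supported with $\Lip(g_0)<\delta$, because such maps are dense in $\mathscr G$. To see this, compose $(1-\ep)g$ with the $1$-Lipschitz radial map whose profile is $r\mapsto\min\{r,(2/\ep-r)^+\}$.

\emph{Step 2: the dynamics at large scales.} Along some sequence $A\to\infty$, used for all limits in $A$ below, $b(A\,\cdot)/A$ converges locally uniformly to a Lipschitz map $b_\infty$ with $b_\infty(0)=0$. Let $(\varphi_t)_{t\in\R}$ be the flow of $\ddot x+\ga\dot x=b_\infty(x)$. Suppose that $Z^A$ solves \eqref{dec} with drift $b+f_A(t)$, where the $f_A$ are uniformly bounded, and starts at a point $z_A$ with $z_A/A\to z$. Then \eqref{Gr}, applied to the rescaled equation, gives
\begin{equation}\label{scale}
\E|Z_t^A/A-\varphi_t(z)|\to0 .
\end{equation}
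Together with \eqref{W1} for $\tilde b=0$, this shows that $\varphi_t(z)\to0$ as $t\to\infty$. So $\varphi$ has no nonzero equilibrium or periodic orbit. Along a nonzero orbit, therefore, $\dot x\ne0$ where $x=0$, and $\ddot x=b_\infty(x)\neq0$ where $\dot x=0$. In particular, $x$ and $\dot x$ have finitely many zeros on bounded intervals.

\emph{Step 3: a dense family of forcings.} Call $f$ \emph{realizable} if $f(t)=\sum_{j=1}^ng(x_j(t))$, where the $x_j$ are the positions along nonzero orbits of $\varphi$, and $g$ is bounded and Lipschitz with $g(0)=0$. We claim that the corresponding $h_f$ are dense in $\B$. It suffices to approximate $h=\sum_{j=1}^nu_j\rho_{s_j}$, where $u_j\in\R^d$ and $s_j\in(0,T)$.

By Step 2 we can choose nonzero points $a_1,\dots,a_n$ one after another so that $(a_k,0)\ne\varphi_t(a_j,0)$ for $j\ne k$ and $|t|\le T$. Let $x_j(t)$ be the position of $\varphi_{t-s_j}(a_j,0)$. If $x_j(t)=a_k$ with $t\in[0,T]$, then either $\dot x_j(t)\ne0$, or $k=j$, $t=s_j$ and $\ddot x_j(t)\neq0$. So there are finitely many such visits. Put
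\[
\phi_k(x)=(1-|x-a_k|/\ep)^+,\qquad m_k=\int_0^T\phi_k(x_k(t))\,dt .
\]
Since $|x_k(t)-a_k|=O(|t-s_k|^2)$, we have $m_k\ge c\sqrt\ep$. A visit with nonzero velocity contributes only $O(\ep)$ to $\int_0^T\phi_k(x_j(t))\,dt$. Hence, as $\ep\to0$, the measure $m_k^{-1}\phi_k(x_j(t))\,dt$ on $[0,T]$ converges weakly to $\delta_{s_k}$ if $j=k$, and to $0$ otherwise. For $g=\sum_ku_k\phi_k/m_k$ we get $h_f\to h$ pointwise and boundedly, hence in $\B$. Also $g(0)=0$ for small $\ep$. This proves the claim.

\emph{Step 4: a test particle.} Let $f$ be realizable as above, and put $z_j=(x_j(0),\dot x_j(0))$. For large $A$ the map $g_A=g_0+(n+1)g(\cdot/A)$ belongs to $\mathscr G$, and $g_A\to g_0$. So eventually $g_A\in\mathscr G_T$. Given $z,\bar z\in\R^{2d}$, solve \eqref{MV} with this interaction and the initial laws
\[
\mu=\frac1{n+1}\Big(\delta_z+\sum_{j=1}^n\delta_{Az_j}\Big),\qquad\bar\mu=\frac1{n+1}\Big(\delta_{\bar z}+\sum_{j=1}^n\delta_{Az_j}\Big).
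\]
Then $\mu_t$ is the average of the laws of $Z_t^0,\dots,Z_t^n$. These processes start at $z,Az_1,\dots,Az_n$ and solve \eqref{dec} with drift $b+f_A$, where
\[
f_A(t)=\int g_A\,d\mu_t^X=\sum_{j=0}^n\E\Big[g(X^j_t/A)+\frac{g_0(X_t^j)}{n+1}\Big].
\]
Define $\bar Z^j$ and $\bar f_A$ likewise, with the same noise. The forcings are bounded uniformly in $A$. By \eqref{scale}, $X_t^0/A\to0$ and $X_t^j/A\to x_j(t)$ for $j\ge1$. Since $x_j(t)\ne0$ for almost every $t$ and $g_0$ has compact support, $\E g_0(X_t^j)\to0$ for $j\ge1$ and almost every $t$. Consequently,
\[
\eta_A:=\int_0^T\big(|f_A-f|+|\bar f_A-f|\big)\,dt\quad\text{satisfies}\quad\limsup_A\eta_A\le\frac{2T\|g_0\|_\infty}{n+1}.
\]
The distance $\W_1$ dominates the distance between the means, so
\[
\Big|\sum_{j=0}^n\E(Z_T^j-\bar Z_T^j)\Big|\le(n+1)\W_1(\mu_T,\bar\mu_T)\le\tfrac12|z-\bar z| .
\]
Let $z(\cdot)$ and $\bar z(\cdot)$ solve \eqref{ODE} from $z$ and $\bar z$. By \eqref{Gr}, each term with $j\ge1$ has norm at most $C_T\eta_A$. The term with $j=0$ is within $C_T(\eta_A+2\E\sup_{t\le T}|L_t|)$ of $z(T)-\bar z(T)$. Letting $A\to\infty$, we obtain
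\[
|z(T)-\bar z(T)|\le\tfrac12|z-\bar z|+2C_T\Big(T\|g_0\|_\infty+\E\sup_{t\le T}|L_t|\Big).
\]
The constant does not depend on $f$. By \eqref{Psi}, the left side is a continuous function of $h_f\in\B$. Step 3 now extends the inequality to every continuous $f$, which is \textbf{(S)}.
\end{proof}

\subsection{Necessity of Assumption (N)}

\begin{proof}[Proof of the last assertion of Theorem $\ref{main}$]
Suppose that, for some unit vector $e$, the process $\langle e,L_t\rangle$ is the sum of $at$ and a compound Poisson process of rate $\Lambda\in[0,\infty)$. Take $\kappa>\Lambda$, put $\vartheta=\kappa^2+\ga\kappa$, and let
\[
b(x)=-\vartheta x+\big(2\vartheta\,c(\langle e,x\rangle)-a\big)e,\qquad c(s)=\max\{-1,\min\{s,1\}\}.
\]
This is a bounded perturbation of $-\vartheta x$, so \textbf{(S)} holds. Let $\tilde b=0$. With probability $e^{-\Lambda t}$, the process $\langle e,L\rangle$ has no jump up to time $t$. On this event $\xi=\langle e,X\rangle$ solves $\ddot\xi+\ga\dot\xi=\vartheta\xi$ as long as $|\xi|\le1$.

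Let $m_\ep$ be the law of $(\langle e,X_t\rangle,\langle e,Y_t\rangle)$ for the initial point $\ep(e,\kappa e)$. Put $v=e^{\kappa t}(1,\kappa)$. For small $\ep\ge0$, the measure $m_\ep$ has an atom of mass at least $e^{-\Lambda t}$ at $\ep v$. The $1$-Lipschitz function $(\ep|v|-|\cdot-\ep v|)^+$ vanishes at the origin. Testing against it gives
\[
\W_1(m_\ep,m_0)\ge\ep|v|\big(e^{-\Lambda t}-m_0(0<|\cdot|<2\ep|v|)\big).
\]
Divide by $\ep|(1,\kappa)|$ and let $\ep\to0$. Then \eqref{W1} would give $e^{(\kappa-\Lambda)t}\le C_1e^{-\lambda t}$ for all $t$, which is false.
\end{proof}

This force is $\vartheta$-Lipschitz and satisfies \textbf{(D)} with every $\theta<\vartheta$. So \textbf{(N)} is also necessary within the classes of Theorem \ref{friction} with $\ga>\ga_*$.

\section{Proof of Theorem \ref{friction}}\label{s4}

The substitution $r=\ga_*s$ shows that the left side of \eqref{root} increases continuously from $0$ to $\infty$ on $(0,2\sqrt{L_b})$. So the root exists and is unique.

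\subsection{Friction above the threshold}
For two solutions of \eqref{ODE} put $v=x-x'$, $w=\dot v$ and $u=b(x)-b(x')$. Then $\dot w=-\ga w+u$, whatever $f$ is. Assumption \textbf{(S)} follows once we find a $C^1$ function $H(v,w)$, comparable to $|v|^2+|w|^2$, such that
\begin{equation}\label{Lyap}
\dot H\le-cH+C
\end{equation}
with $c,C>0$ independent of the solutions and of $f$.

For $a>0$, the positive definite form $H=(a+\ga^2/2)|v|^2+\ga\langle v,w\rangle+|w|^2$ satisfies
\[
\ga\dot H=-|\ga w-av-u|^2+|av+u|^2+\ga^2\langle u,v\rangle .
\]
Since $|av+u|\le(a+L_b)|v|$, it satisfies \eqref{Lyap} as soon as
\begin{equation}\label{crit}
|av+u|^2+\ga^2\langle u,v\rangle\le-c|v|^2+C .
\end{equation}

\emph{Class {\rm(a)}.} Take $a=\theta$. The left side of \eqref{crit} is bounded for $|v|\le R_0$. For $|v|>R_0$ it equals
\[
\theta^2|v|^2+|u|^2+(2\theta+\ga^2)\langle u,v\rangle\le(L_b^2-\theta^2-\ga^2\theta)|v|^2 .
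\]
This proves \eqref{crit} for $\ga>\ga_*$. The argument is valid in every dimension, so it also settles the case $\theta=L_b$ in all three classes. From now on $\theta<L_b$.

\emph{Class {\rm(b)}.} Let $b_\varrho$ be a mollification of $b$ at a large scale $\varrho$. It is an $L_b$-Lipschitz gradient field that satisfies \textbf{(D)}, and $b-b_\varrho$ is bounded. Its Jacobian is Lipschitz with constant $O(1/\varrho)$. Applying \textbf{(D)} on segments of length $2R_0$, we find that the symmetric matrix $-\nabla b_\varrho(x)$ has spectrum in $[\theta',L_b]$, where $\theta'=\theta-O(1/\varrho)$. Fix $\varrho$ so large that $\theta'>0$ and $\ga':=\sqrt{L_b}-\sqrt{\theta'}<\ga$. Then $u=-Av+O(1)$, with $A$ symmetric and of spectrum in $[\theta',L_b]$. Take $a=\sqrt{\theta'L_b}$. For $k\in[\theta',L_b]$,
\[
(a-k)^2-\ga^2k=(k-\theta')(k-L_b)-(\ga^2-\ga'^2)k\le-(\ga^2-\ga'^2)\theta' .
\]
Diagonalizing $A$ gives \eqref{crit}.

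\emph{Class {\rm(c)}.} Here $u=-kv+O(1)$ with $k=k(t)\in[\theta,L_b]$. Let $k_*=\theta$ where $vw>0$ and $k_*=L_b$ where $vw<0$. Off the axes define
\[
m=\frac1{k_*}\exp\Big(-\int_0^{w/v}\frac{\ga_*\,dr}{r^2+\ga_*r+k_*}\Big),\qquad H_*=m\,(w^2+\ga_*vw+k_*v^2).
\]
Since $\ga_*<2\sqrt{L_b}$, the function $m$ lies between two positive constants, and $H_*$ is comparable to $v^2+w^2$. Differentiation gives
\[
\partial_vH_*=2m(\ga_*w+k_*v),\qquad\partial_wH_*=2mw .
\]
Equation \eqref{root} says exactly that $m$ is continuous across $\{v=0\}$, and $mk_*\to1$ on both sides of $\{w=0\}$. So $H_*$ extends to a $C^1$ function on $\R^2$. Along the motion,
\begin{equation}\label{Hstar}
\dot H_*=2m\big((\ga_*-\ga)w^2+(k_*v+u)w\big).
\end{equation}
As $(k_*-k)vw\le0$, for $\ga>\ga_*$ this is at most $-cw^2+O(|w|)$. Also
\[
\frac d{dt}(vw)=w^2-\ga vw-kv^2+O(|v|)\le Cw^2-\frac\theta2v^2+O(|v|).
\]
Thus $H=H_*+\ep vw$ satisfies \eqref{Lyap} for small $\ep>0$.

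\subsection{Friction at or below the threshold}
Let $0<\ga\le\ga_*$. For $d\ge2$ put
\[
Jx=(-x_2,x_1,0,\dots,0),\qquad v_\omega(t)=(\cos\omega t,\sin\omega t,0,\dots,0).
\]
Then $\ddot v_\omega+\ga\dot v_\omega=-\omega^2v_\omega+\ga\omega Jv_\omega$.

\emph{Class {\rm(a)}.} The force $b(x)=-\theta x+\ga\sqrt\theta\,Jx$ satisfies \textbf{(D)} and has Lipschitz constant $\sqrt{\theta^2+\ga^2\theta}\le L_b$. Every multiple of $v_{\sqrt\theta}$ solves \eqref{ODE} with $f=0$ and stays at a constant distance from the zero solution. So \textbf{(S)} fails.

\emph{Classes {\rm(b)} and {\rm(c)}.} Let $\mathcal A$ be the set of symmetric matrices with spectrum in $[\theta,L_b]$. Take $U$ and $\mathcal A_0$ from Lemma \ref{universal}. The force $b=-\nabla U$ belongs to the class. Suppose that it satisfies \textbf{(S)}. We claim that, for every piecewise continuous $A:[0,T_0]\to\mathcal A$, all solutions of
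\begin{equation}\label{Hill}
\ddot v+\ga\dot v+A(t)v=0
\end{equation}
satisfy $|(v,\dot v)(T_0)|\le\frac12|(v,\dot v)(0)|$.

Solutions depend continuously on $A\in L^1([0,T_0];\mathcal A)$, so we may assume that $A$ is a step function with values in $\mathcal A_0$. Fix $v$. Choose a smooth path $x(t)$ such that, outside a set of times of measure $\ep$, the Hessian $\nabla^2U$ equals $A(t)$ on the ball of radius $C_{T_0}|(v,\dot v)(0)|$ around $x(t)$. This path solves \eqref{ODE} with $f=\ddot x+\ga\dot x-b(x)$. Let $x'$ solve the same equation with initial data shifted by $(v,\dot v)(0)$. By \eqref{Gr}, $x'(t)$ stays in that ball. So $x'-x$ solves \eqref{Hill} with a coefficient in $\mathcal A$ that equals $A(t)$ outside the exceptional set. Apply \textbf{(S)} and let $\ep\to0$. This gives the claim up to the additive constant $D_0$, which disappears on scaling $v$.

By iteration, all solutions of \eqref{Hill} on $[0,\infty)$ tend to zero. We exhibit one that does not.

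In class (b), take $\omega^2=\sqrt{\theta L_b}$. Let $A(t)$ have the matrix
\[
\begin{pmatrix}\omega^2&-\ga\omega\\-\ga\omega&\theta+L_b-\omega^2\end{pmatrix}
\]
in the orthonormal pair $(v_\omega(t),Jv_\omega(t))$, and let it be $\theta$ times the identity on the orthogonal complement. The block has trace $\theta+L_b$. Its determinant is $\omega^2(\theta+L_b-\omega^2-\ga^2)\ge\theta L_b$, because $\ga\le\sqrt{L_b}-\sqrt\theta$. Hence $A(t)\in\mathcal A$, and $v_\omega$ solves \eqref{Hill}.

In class (c), consider $\dot v=w$, $\dot w=-\ga w-k_*v$. In each quadrant a nonzero solution turns clockwise with angular speed $(w^2+\ga vw+k_*v^2)/(v^2+w^2)$, which lies between two positive constants. Concatenating the arcs gives a solution of \eqref{Hill} with a piecewise constant coefficient. By \eqref{Hstar}, $\dot H_*=2m(\ga_*-\ga)w^2\ge0$, so this solution does not tend to zero.

In both cases \textbf{(S)} fails, and Theorem \ref{friction} is proved.\qed

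\section{Proof of Theorem \ref{chaos}}\label{s5}

Let $Z^i=(X^i,Y^i)$, $1\le i\le N$, be independent solutions of \eqref{MV} with initial law $\mu$, and put
\[
a_N=\sup_{t\ge0}\E\Big|\frac1N\sum_{j=1}^N\tilde b(X_t^1,X_t^j)-\tilde b(X_t^1,\mu_t)\Big|.
\]

\begin{proof}[Proof of Theorem $\ref{chaos}$]
Let $L_{\tilde b}\le\delta_0$, $\beta_t=b+\tilde b(\cdot,\mu_t)$ and $W(t)=\W_{l_N^1}(\mu_t^{\otimes N},\bar\mu_t^N)$. Couple $(Z^i_s)_i$ and $(\bar Z^i_s)_i$ optimally at time $s$. After that time, drive $Z^i$ and $\bar Z^i$ by the same noise $L^i$. Let $\hat Z^i$ solve \eqref{dec} with this noise and with $\hat Z_s^i=\bar Z_s^i$. The particle $\bar Z^i$ solves \eqref{dec} with the additional force
\[
\Delta_t^i=\frac1N\sum_j\tilde b(\bar X_t^i,\bar X_t^j)-\tilde b(\bar X_t^i,\mu_t).
\]
Put $D(t)=N^{-1}\sum_i\E|Z^i_t-\bar Z^i_t|$. Replacing each $\bar X^j$ by $X^j$ gives
\[
\frac1N\sum_i\E|\Delta_t^i|\le3L_{\tilde b}D(t)+a_N.
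\]
By \eqref{Gr} and Gr\"onwall's inequality, $D(t)\le C(W(s)+a_N)$ on $[s,s+T_1]$. Using \eqref{Gr} once more,
\[
\frac1N\sum_i\E|\hat Z^i_{s+T_1}-\bar Z^i_{s+T_1}|\le C\big(L_{\tilde b}W(s)+a_N\big).
\]
Here $C$ depends only on $\ga,L_b,T_1$.

A function is $1$-Lipschitz for $l_N^1$ exactly when it is $1/N$-Lipschitz in each of its $N$ arguments. Apply Proposition \ref{linear} in one argument and average over the others. This shows that $(P^\beta_{s,s+T_1})^{\otimes N}$ divides the Lipschitz constant for $l_N^1$ by at least $4$. By duality, the laws of $(Z^i_{s+T_1})_i$ and $(\hat Z^i_{s+T_1})_i$ are at distance at most $W(s)/4$. If $CL_{\tilde b}\le1/4$, we conclude that
\[
W(s+T_1)\le\tfrac12W(s)+Ca_N .
\]
Iterate, and use $W(t)\le D(t)$ on the last interval. This gives the asserted inequality, with $\ep_N$ a constant multiple of $a_N$. Lemma \ref{fluct} below supplies the bounds on $a_N$.
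\end{proof}

\begin{lemma}\label{tail}
Assume {\rm\textbf{(S)}}, and let $L_{\tilde b}$ be small enough in terms of $b$ and $\ga$. Then there is an integrable random variable $\Xi$ that stochastically dominates $|X_t|$ for every $t\geq0$. In case {\rm(a)} of Theorem \ref{chaos}, $\E\Xi^2<\infty$. In case {\rm(b)}, $\PP(\Xi>r)=O(r^{-\alpha})$.
\end{lemma}

\begin{proof}
Put $V_k=|Z_{kT_0}|$ and $\xi_k=\sup_{t\le T_0}|L_{kT_0+t}-L_{kT_0}|$. On $[kT_0,(k+1)T_0]$, compare $Z$ with the solution of \eqref{ODE} for $f=0$ that starts at $Z_{kT_0}$. By \textbf{(S)}, the final value of the latter has norm at most $V_k/2+C$. The interaction force is at most $|\tilde b(0,0)|+L_{\tilde b}(|X_t|+\E|X_t|)$. Use \eqref{Gr} and Gr\"onwall's inequality, first in expectation and then pathwise. For $L_{\tilde b}\le1$ we obtain $|Z_t|\le C(1+V_k+\E V_k+\xi_k)$ on this interval, and
\[
V_{k+1}\le\tfrac12V_k+C_0L_{\tilde b}(V_k+\E V_k)+C(1+\xi_k),
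\]
where $C_0$ depends only on $\ga,L_b,T_0$. Let $C_0L_{\tilde b}\le1/8$. Taking expectations gives $\sup_k\E V_k<\infty$. Hence $V_{k+1}\le\frac34V_k+C(1+\xi_k)$, where $C$ may now depend on $\mu$. The $\xi_k$ are independent, identically distributed and independent of $Z_0$. So we may take
\[
\Xi=C\Big(1+|Z_0|+\sum_{j\ge0}(3/4)^j\xi_j\Big).
\]
By the L\'evy--It\^o decomposition and Doob's inequality, $\xi_0$ is at most a square integrable variable plus the sum of the norms of a Poisson number of jumps larger than $1$. The assertions follow from the triangle inequality in $L^1$, in $L^2$ and in weak $L^\alpha$. The last space is normable because $\alpha>1$.
\end{proof}

\begin{lemma}\label{fluct}
Under the assumptions of Lemma \ref{tail}, $a_N\to0$. Moreover, $a_N=O(N^{-1/2})$ in case {\rm(a)} and $a_N=O(N^{1/\alpha-1})$ in case {\rm(b)}.
\end{lemma}

\begin{proof}
Let $\Pi$ be the nearest point projection onto the closed ball of radius $r$ around the origin. Replacing $\tilde b(x,u)$ by $\tilde b(x,\Pi u)$ changes the expectation that defines $a_N$ by at most $2L_{\tilde b}\E(\Xi-r)^+$. The variables
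\[
\tilde b(X_t^1,\Pi X_t^j)-\int\tilde b(X_t^1,\Pi u)\,\mu_t^X(du),\qquad1\le j\le N,
\]
have second moments at most $4L_{\tilde b}^2\E(\Xi\wedge r)^2$. They are orthogonal in $L^2$, since for $j\ne1$ the $j$th one is centered given $(X_t^i)_{i\ne j}$. Therefore
\[
a_N\le2L_{\tilde b}\Big(\E(\Xi-r)^++N^{-1/2}\big(\E(\Xi\wedge r)^2\big)^{1/2}\Big).
\]
The choice $r=N^{1/4}$ gives $a_N\to0$. In case (a), let $r\to\infty$. In case (b), the two terms are $O(r^{1-\alpha})$ and $O(N^{-1/2}r^{1-\alpha/2})$, and we take $r=N^{1/\alpha}$.
\end{proof}

\section{Appendix}

\begin{lemma}\label{universal}
Let $\theta<L_b$, and let $\mathcal A$ be the set of symmetric $d\times d$ matrices with spectrum in $[\theta,L_b]$. There are $U\in C^\infty(\R^d)$ and a dense subset $\mathcal A_0\subset\mathcal A$ such that $\nabla^2U$ takes values in $\mathcal A$, and every $A\in\mathcal A_0$ is the constant value of $\nabla^2U$ on arbitrarily large balls.
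\end{lemma}

\begin{proof}
Let $\mathcal A_0$ be a countable dense subset of the interior of $\mathcal A$, and let $(A_j)$ list each of its elements infinitely often. Let $A_*$ be $(\theta+L_b)/2$ times the identity. Choose a smooth $\phi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $0<\ep_j\le1/j$, the function
\[
U_j(x)=\tfrac12\phi(\ep_j\log|x|)\,\langle(A_j-A_*)x,x\rangle
\]
is smooth and compactly supported. Uniformly in $x$,
\[
A_*+\nabla^2U_j(x)=A_*+\phi(\ep_j\log|x|)(A_j-A_*)+O(\ep_j),
\]
and the left side equals $A_j$ for $|x|<e^{1/\ep_j}$. The segment from $A_*$ to $A_j$ is a compact subset of the interior of $\mathcal A$. So the left side lies in $\mathcal A$ if $\ep_j$ is small enough. Put $U(x)=\frac12\langle A_*x,x\rangle+\sum_jU_j(x-x_j)$, with the $x_j$ chosen so that the supports are disjoint and go to infinity.
\end{proof}

\end{document}
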